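\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\dd{\mathrm{d}}
\newcommand\ud{\,\mathrm{d}}
\newcommand\D{\mathsf{D}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\TT{\mathbb{T}}
\newcommand\Cc{C_{\rm c}^\infty}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The sharp calculus of the Hodge--Dirac operator]{The sharp dimension-free $H^\infty$-calculus of the Hodge--Dirac operator associated with Witten Laplacians}
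\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every complete weighted Riemannian manifold we determine all exponents $p$ and all angles for which the Hodge--Dirac operator has a bounded $H^\infty$-calculus in $L^p$, uniformly over the Cartesian powers of the manifold. No curvature condition is imposed: the answer depends only on the best constant in an integrated Kato inequality. This constant equals one exactly when the Bakry--Emery Ricci curvature on forms is non-negative, and then the calculus is also of weak type $(1,1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n\ge1$, let $\rho$ be a smooth strictly positive function on $M$, and put $m(\dd x)=\rho(x)\ud x$. If $\delta$ denotes the adjoint of the exterior derivative $\dd$ with respect to $m$, the \emph{Witten Laplacian} \cite{Witten} and the \emph{Hodge--Dirac operator} are
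$$L=\dd\delta+\delta\dd,\qquad D=\dd+\delta,$$
so that $D^2=L$. Bakry \cite{Bakry} derived $L^p$-bounds for the Riesz transforms of $L$ from lower curvature bounds. Van Neerven and Versendaal \cite{NV} went on to prove that $D$ is $R$-bisectorial and has a bounded $H^\infty$-calculus in $L^p$, $1<p<\infty$, if the Bakry--Emery Ricci curvature $Q_k$ on $k$-forms is non-negative for all $k$. Their theorem does not identify the angle of the calculus or the dependence of its bound on $n$.

Our purpose is to find the exact angle, to make the bound dimension-free, and to replace the curvature assumption by a condition that is necessary as well as sufficient for such a bound. We define the \emph{Kato constant} of $(M,m)$ as the largest number $\kappa$ such that
\begin{equation}\label{eq:K}
\kappa\,\big\|\nabla|\eta|\big\|_2\le\|D\eta\|_2,\qquad \eta\in\Cc(\Lambda TM).
\end{equation}
One always has $0\le\kappa\le1$. For $1<p<\infty$ with $|1-\frac2p|<\kappa$ we set
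$$\theta_p:=\frac12\arcsin\Big(\frac1\kappa\Big|1-\frac2p\Big|\Big).$$
Below, $\Sigma_\theta^\pm$ is the open bisector of angle $\theta$ around the real axis, and $L^p$-norms are formed from the Hilbert norm on the fibres of $\Lambda TM$.

\begin{theorem}\label{thm:1}
Let $|1-\frac2p|<\kappa$. Then $D$ is $R$-bisectorial of angle at most $\theta_p$ in $L^p(\Lambda TM,m)$, and for all $\theta_p<\theta<\frac12\pi$ we have
$$\|f(D)\omega\|_p\le C\|f\|_\infty\|\omega\|_p,\qquad f\in H^\infty(\Sigma_\theta^\pm),$$
where $C$ depends only on $p$, $\kappa$ and $\theta$.
\end{theorem}

The Cartesian powers $(M^N,m^{\otimes N})$ have the same Kato constant as $(M,m)$. Hence the theorem applies, uniformly in $N$, to their Hodge--Dirac operators $D_N$. In this form it has a complete converse on every manifold.

\begin{theorem}\label{thm:2}
Let $1<p<\infty$, $p\ne2$, and $0<\theta<\frac12\pi$.
\begin{enumerate}
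\item[\rm(1)] The operators $D_N$ are bisectorial in $L^p$, uniformly in $N$, if and only if $|1-\frac2p|<\kappa$. They have a bounded $H^\infty(\Sigma_\theta^\pm)$-calculus in $L^p$, uniformly in $N$, if and only if $|1-\frac2p|<\kappa$ and $\theta>\theta_p$.
\item[\rm(2)] For every $\kappa\in(0,1]$ there is a complete weighted manifold with Kato constant $\kappa$ on which both equivalences hold for the single operator $D$.
\end{enumerate}
\end{theorem}

The setting of \cite{NV} is precisely the case $\kappa=1$. There the optimal angle is $\frac12\arcsin|1-\frac2p|$, and the calculus extends to the endpoint $p=1$.

\begin{theorem}\label{thm:3}
The following assertions are equivalent:
\begin{enumerate}
\item[\rm(1)] $Q_k\ge0$ for all $1\le k\le n$;
\item[\rm(2)] $\kappa=1$;
\item[\rm(3)] for each $1<p<\infty$ the operators $D_N$ are bisectorial in $L^p$, uniformly in $N$.
\end{enumerate}
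If they hold and $\frac14\pi<\theta<\frac12\pi$, then for all $f\in H^\infty(\Sigma_\theta^\pm)$ and $\omega\in L^1\cap L^2$,
\begin{equation}\label{eq:weak}
\sup_{\lambda>0}\lambda\,m\{|f(D)\omega|>\lambda\}\le C_\theta\|f\|_\infty\|\omega\|_1,
\end{equation}
where $C_\theta$ depends only on $\theta$. The number $\frac14\pi$ cannot be lowered.
\end{theorem}

Uniformity in $N$ is essential in Theorem \ref{thm:2}(1): on a fixed closed manifold, for instance, the calculus is bounded for all $1<p<\infty$ (see \cite{Arh}). We do not decide whether \eqref{eq:weak} holds for $\theta=\frac14\pi$, or whether a weak type estimate holds at $p=2/(1+\kappa)$ when $0<\kappa<1$.

For generators of symmetric contraction semigroups on scalar functions, the optimal angle $\arcsin|1-\frac2p|$ was found by Carbonaro and Dragi\v cevi\'c \cite{CD17}; He \cite{He} recently obtained the optimal angle on $L^p(\ell^q)$. These results assume contractivity on $L^1$, which is not available here when $\kappa<1$, and they do not concern odd functions of $D$ such as the Riesz transform $\sgn(D)=DL^{-1/2}$. For manifolds whose negative curvature is subcritical, Magniez \cite{Mag} proved Riesz transform estimates under doubling and Gaussian bounds. Cometx \cite{Com} proved square function estimates without these, assuming instead a maximal inequality for the semigroup. Theorem \ref{thm:1} covers subcritical curvature with none of these assumptions (Example \ref{ex:sub} and Remark \ref{rem:Riesz}).

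We prove Theorem \ref{thm:1} by the heat flow method of \cite{CD13,CD17}, with a smooth variant of the Bellman function of Nazarov and Treil \cite{NT}. Poggio \cite{Pog} has adapted this method to scalar operators with subcritical negative potentials. Here the curvature term is never estimated separately, and the sharp angle comes from applying \eqref{eq:K} to gauge transforms of a form. Theorem \ref{thm:2} rests on a law of large numbers for tensor powers, a device reminiscent of \cite{Beck}. It produces the parabolic $L^p$-spectrum known for Laplacians with drift \cite{HMM}.

For \eqref{eq:weak} we use the obstacle decomposition. It goes back to Br\'ezis and Strauss \cite{BS}, and was applied to Riesz transforms by Ouyang, Spector and Stockdale \cite{OSS} and, on manifolds, by Chen, Jiang, Li and Li \cite{CJLL}. Complex, vector-valued and non-local versions are in \cite{Ouh,He,BHV}. For $f=\sgn$ and for even $f$ our argument adapts these works. The additional step is to reach all odd $f$ by varying the operator in the obstacle problem.

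Section \ref{sec:calc} collects what we need about functional calculi. In Section \ref{sec:Witten} we study the Kato constant and prove two bilinear estimates for $L$. Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections \ref{sec:Dirac}, \ref{sec:sharp} and \ref{sec:weak} respectively.

Throughout, $q=p/(p-1)$ and $\beta:=|1-\frac2p|=|1-\frac2q|$. Constants implicit in $\lesssim$, $\gtrsim$ and $\eqsim$ depend at most on $p$, $\kappa$ and the angles under consideration.

\section{Bisectorial operators and the $H^\infty$-functional calculus}\label{sec:calc}

We refer to \cite[Chapter 10]{HNVW} for the background. Put $\Sigma_\theta^+=\{z\ne0:|\arg z|<\theta\}$ and, for $\theta<\frac12\pi$, $\Sigma_\theta^\pm=\Sigma_\theta^+\cup(-\Sigma_\theta^+)$. A closed densely defined operator $A$ is \emph{bisectorial} of angle $\sigma$ if its spectrum lies in $\overline{\Sigma_\sigma^\pm}$ and the set $\{\lambda(\lambda-A)^{-1}:\lambda\notin\overline{\Sigma_\theta^\pm}\}$ is bounded for each $\theta>\sigma$. It is \emph{$R$-bisectorial} if these sets are $R$-bounded. A family of operators is \emph{uniformly bisectorial} if the operators $t(it-A)^{-1}$, $t\in\RR\setminus\{0\}$, have a common bound.

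On a reflexive space, a bisectorial operator splits the space into its kernel and the closure of its range. For $f\in H^\infty(\Sigma_\theta^\pm)$ the operator $f(A)$ is defined by regularised Dunford integrals on the second summand, and as zero on the first. Accordingly, when such an $f$ is used as a spectral multiplier in $L^2$ we set $f(0)=0$, and likewise for functions on sectors. The operator $A$ has a \emph{bounded $H^\infty(\Sigma_\theta^\pm)$-calculus} if $\|f(A)\|\le C\|f\|_\infty$ for all these $f$.

We shall use the theorem of Kalton and Weis \cite[Theorem 5.3]{KW} that, on a UMD space, a sectorial operator with a bounded $H^\infty(\Sigma_\theta^+)$-calculus is $R$-sectorial of angle at most $\theta$. We also need the following representation, whose proof follows an argument of \cite[Section 4]{CDMY}.

\begin{lemma}\label{lem:rep}
Let $0<\vartheta<\pi$ and let $k$ be one of the functions
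\begin{enumerate}
\item[\rm(1)] $k(t)=\re\big(e^{i\phi}t\exp(-e^{i\phi}t)\big)$, where $0<\phi<\frac12\pi$ and $\vartheta>\frac12\pi-\phi$;
\item[\rm(2)] $k(t)=t^{-1/2}(1-e^{-t})$, where $\vartheta>\frac12\pi$.
\end{enumerate}
For every $F\in H^\infty(\Sigma_\vartheta^+)$ there is a function $b$ with $\|b\|_\infty\lesssim\|F\|_\infty$ such that
$$F(x)=\int_0^\infty b(t)k(tx)\,\frac{\dd t}t,\qquad x>0.$$
If $F$ is real on $(0,\infty)$, then $b$ can be chosen real.
\end{lemma}

\begin{proof}
The Fourier transform $K$ of $k\circ\exp\in L^1(\RR)$ equals $\Gamma(1-i\tau)\cosh(\phi\tau)$ in case (1) and $-\Gamma(-\frac12-i\tau)$ in case (2). It has no zeros. By Stirling's formula there is $0<\sigma<\vartheta$ such that $1/(K(\tau)\cosh(\sigma\tau))$ and its derivative decay exponentially. This function is therefore the Fourier transform of some $\ell\in L^1(\RR)$.

Put $G=F\circ\exp$ and $\widetilde G=\frac12(G(\cdot+i\sigma)+G(\cdot-i\sigma))$. Poisson's formula for a strip says that $G=P*\widetilde G$ on $\RR$, where $\widehat P(\tau)=1/\cosh(\sigma\tau)$. Since $P=(k\circ\exp)*\ell$, we can take $b(t)=(\ell*\widetilde G)(-\log t)$. For real $F$, replace $b$ by its real part.
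\end{proof}

\section{The Witten Laplacian}\label{sec:Witten}

We work with complex forms. The Hermitian product on the fibres of $\Lambda TM=\bigoplus_k\Lambda^kTM$ is written $\omega\cdot\eta$ and is linear in $\omega$. We put $\inp\omega\eta=\int_M\omega\cdot\eta\ud m$ and $\|\omega\|_p^p=\int_M|\omega|^p\ud m$. For fixed $n$ this norm is equivalent to the one in \cite{NV}.

The elliptic operators $D$ and $L$ are essentially self-adjoint on $\Cc(\Lambda TM)$ \cite{Cher}, and their closures in $L^2$ satisfy $L=D^2$. The operator $L$ is real and preserves degrees. For scalar functions $\psi$,
\begin{equation}\label{eq:Leib}
D(\psi\omega)=\psi D\omega+c(\dd\psi)\omega,
\end{equation}
where $c(\xi)$ is exterior multiplication by $\xi$ minus contraction with $\xi$. For real $\xi$ we have $|c(\xi)\omega|=|\xi||\omega|$. The Bochner--Lichn\'erowicz--Weitzenb\"ock formula (see \cite[Section 3]{NV}) gives
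\begin{equation}\label{eq:BLW}
\|D\eta\|_2^2=\|\nabla\eta\|_2^2+\int_MQ(\eta,\eta)\ud m,\qquad\eta\in\Cc(\Lambda TM).
\end{equation}
Here $Q=\bigoplus_kQ_k$ is a smooth field of real symmetric bilinear forms, extended sesquilinearly, with $Q_0=0$ and $Q_1=\mathrm{Ric}-\nabla\nabla\log\rho$.

The fibres of $\Lambda T(M^N)$ are tensor products of those of $\Lambda TM$. If $D^{(j)}$ and $L^{(j)}$ act in the $j$-th variable, then $D_N$ is the sum of the $D^{(j)}$, with signs determined by the degrees in the preceding variables, and $L_N:=D_N^2=\sum_jL^{(j)}$.

\subsection{The Kato constant}

By approximation in $H^1$, inequality \eqref{eq:K} extends to compactly supported Lipschitz forms.

\begin{lemma}\label{lem:kappa}
\begin{enumerate}
\item[\rm(1)] The constant $\kappa$ is unchanged if \eqref{eq:K} is tested only on real forms of pure degree.
\item[\rm(2)] The Kato constant of $(M^N,m^{\otimes N})$ equals $\kappa$.
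\item[\rm(3)] We have $\kappa\le1$, with equality if and only if $Q\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\eta|^2=\sum_j|\eta_j|^2$, then $|\nabla|\eta||^2\le\sum_j|\nabla|\eta_j||^2$ almost everywhere. Taking for $\eta_j$ the real and imaginary parts of the components of $\eta$ gives (1), since $\|D\eta\|_2^2=\inp{L\eta}\eta=\sum_j\|D\eta_j\|_2^2$.

When all variables but the $j$-th are frozen, a form on $M^N$ is a finite family of forms on $M$. The same observation gives $\inp{L^{(j)}\eta}\eta\ge\kappa^2\|\nabla_j|\eta|\|_2^2$. Summing over $j$ proves one inequality in (2). The other follows by testing on tensor powers $\eta^{\otimes N}$.

Testing on real functions shows that $\kappa\le1$. If $Q\ge0$, then $\kappa=1$ by \eqref{eq:BLW} and Kato's inequality $|\nabla|\eta||\le|\nabla\eta|$. Conversely let $\kappa=1$ and let $e$ be a real local section of unit length. Applying \eqref{eq:K} and \eqref{eq:BLW} to $\psi e$, for all real test functions $\psi$, gives $|\nabla e|^2+Q(e,e)\ge0$. At a given point we may prescribe $e$ and arrange that $\nabla e=0$. Hence $Q\ge0$.
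\end{proof}

\begin{example}\label{ex:sub}
Write $Q=Q_+-Q_-$ and suppose that $Q_-$ is subcritical, that is, for some $0\le\alpha<1$ and all test forms,
$$\int_MQ_-(\eta,\eta)\ud m\le\alpha\Big(\|\nabla\eta\|_2^2+\int_MQ_+(\eta,\eta)\ud m\Big).$$
Then \eqref{eq:BLW} gives $\kappa\ge\sqrt{1-\alpha}$.
\end{example}

\begin{example}
If $M$ is closed, then $\kappa>0$ if and only if every form in the kernel of $D$ has constant length. Necessity is clear. For sufficiency, split a real form orthogonally as $\eta=\eta_0+\eta_1$ with $\eta_0$ in the kernel. The kernel is finite-dimensional, so $|\nabla\eta_0|\le C|\eta_0|$. Since $\nabla\eta_0\cdot\eta_0=0$,
$$|\nabla\eta_0\cdot\eta|\le C|\eta_0|\min\{|\eta|,|\eta_1|\}\le2C|\eta||\eta_1|.$$
Thus $|\nabla|\eta||\le|\nabla\eta_1|+2C|\eta_1|$, and \eqref{eq:K} follows from ellipticity.

With $\rho\equiv1$, every metric on a rational homology sphere therefore has $\kappa>0$. On the other hand, a Ricci-flat K3 surface has $\kappa=0$: its harmonic $2$-forms span a space of dimension $22>6$, so a non-zero one vanishes at any given point. By Theorem \ref{thm:2}, the condition $Q_1\ge0$ alone does not give dimension-free bounds for any $p\ne2$.
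\end{example}

\subsection{The heat and Poisson semigroups}

In this subsection $p>2$ and $\beta<\kappa$. Let $\Omega$ be a relatively compact smooth domain in $M$, where we take $\Omega=M$ if $M$ is closed. Let $\mathscr F$ be the space of forms that are smooth on $\overline\Omega$ and vanish on $\partial\Omega$. For $u\in\mathscr F$ and real $w\in C^\infty(\overline\Omega)$, \eqref{eq:Leib} gives
\begin{equation}\label{eq:parts}
\inp{Lu}{wu}=\inp{Du}{D(wu)}=\int_\Omega\big(w|Du|^2+Du\cdot c(\dd w)u\big)\ud m.
\end{equation}
Fix $\varepsilon>0$ and write $[u]=(|u|^2+\varepsilon^2)^{1/2}$. No constant below depends on $\Omega$ or $\varepsilon$.

\begin{lemma}[The numerical range]\label{lem:sector}
Let $r\in\{p,q\}$, $u\in\mathscr F$ and $Z=\inp{Lu}{[u]^{r-2}u}$. Then $Z\in\overline{\Sigma_{2\theta_p}^+}$ and
$$\int_\Omega[u]^{r-2}\big(|Du|^2+|\nabla|u||^2\big)\ud m\lesssim\re Z.$$
\end{lemma}

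\begin{proof}
Put $\psi=(\frac r2-1)\log[u]$, $\eta=e^\psi u$, $X=D\eta$ and $Y=c(\dd\psi)\eta$. Then $e^\psi Du=X-Y$ and $e^{-\psi}D(e^{2\psi}u)=X+Y$, so
$$Z=\|X\|_2^2-\|Y\|_2^2+2i\im\inp XY.$$
With $\tau=(\frac r2-1)|u|^2/[u]^2$ we have
$$|\eta|\nabla\psi=\tau e^\psi\nabla|u|,\qquad\nabla|\eta|=(1+\tau)e^\psi\nabla|u|.$$
As $\tau$ lies between $0$ and $\frac r2-1$, it follows that $|Y|\le\beta|\nabla|\eta||$ and $e^\psi|\nabla|u||\le2|\nabla|\eta||$.

Now apply \eqref{eq:K} to $e^{it\psi}\eta$, which has the same length as $\eta$. With $s=\beta/\kappa=\sin2\theta_p$ this gives
$$\|X+itY\|_2^2\ge\kappa^2\|\nabla|\eta|\|_2^2\ge s^{-2}\|Y\|_2^2,\qquad t\in\RR.$$
Hence $W:=\|X\|_2^2-s^{-2}\|Y\|_2^2\ge0$, and the discriminant of this quadratic in $t$ yields $|\im\inp XY|\le W^{1/2}\|Y\|_2$. Therefore
$$\re Z=W+(s^{-2}-1)\|Y\|_2^2\ge2(s^{-2}-1)^{1/2}W^{1/2}\|Y\|_2\ge\cot(2\theta_p)|\im Z|.$$
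Moreover $\re Z\ge(1-s^2)\|X\|_2^2$, while $\|e^\psi Du\|_2\le2\|X\|_2$ and $\|e^\psi\nabla|u|\|_2\le2\kappa^{-1}\|X\|_2$.
\end{proof}

For $u,v$ in a fibre and a parameter $0<\nu\le1$ define
$$R=[u]^p+[v]^q,\qquad B(u,v)=R+\nu|u|^2R^\beta,\qquad\sigma=|u|^2R^{\beta-1}.$$
Since $\frac1p=\frac12(1-\beta)$ and $q\beta=2-q$, we have
\begin{equation}\label{eq:elem}
|u|\le R^{(1-\beta)/2},\qquad0\le\sigma\le1,\qquad0\le B\le2R,\qquad R^\beta[v]^{q-2}\ge1.
\end{equation}
The derivative of $B$ in the direction $(\dot u,\dot v)$ is $\re(\dot u\cdot B_u+\dot v\cdot B_v)$, where
$$B_u=p(1+\nu\beta\sigma)[u]^{p-2}u+2\nu R^\beta u,\qquad B_v=q(1+\nu\beta\sigma)[v]^{q-2}v.$$

\begin{proposition}\label{prop:Bell}
Let $0<\phi<\frac12\pi-2\theta_p$. There exists $\nu\in(0,1]$, depending only on $p$, $\kappa$ and $\phi$, with the following properties.
\begin{enumerate}
\item[\rm(1)] For all $u,v\in\mathscr F$ and $|\varphi|\le\phi$,
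$$\re\big(e^{i\varphi}\inp{Lu}{B_u}+e^{-i\varphi}\inp{Lv}{B_v}\big)\gtrsim\int_\Omega\big(R^\beta|Du|^2+[v]^{q-2}|Dv|^2\big)\ud m.$$
\item[\rm(2)] The second derivative of $B$ in a direction $(\dot u,\dot v)$ is $\gtrsim[v]^{q-2}|\dot v|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Until $\nu$ is fixed, all constants are independent of it.

(1) Put
$$\mathcal G^2=[u]^{p-2}(|Du|^2+|\nabla|u||^2)+[v]^{q-2}(|Dv|^2+|\nabla|v||^2),$$
and let $G=\|\mathcal G\|_2$ and $I=\|R^{\beta/2}Du\|_2$. By Lemma \ref{lem:sector}, and since $\phi+2\theta_p<\frac12\pi$, the terms not involving $\nu$ contribute at least $c_0G^2$ for some $c_0>0$.

We have $|\nabla R|\lesssim R^{1/2}\mathcal G$. By \eqref{eq:elem} this implies
\begin{equation}\label{eq:grads}
|u||\nabla R^{\beta/2}|\lesssim\mathcal G,\qquad|\nabla\sigma|\lesssim R^{-1/2}\big(R^{\beta/2}|\nabla|u||+\mathcal G\big).
\end{equation}
The first bound and \eqref{eq:parts} give
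$$\re\big(e^{i\varphi}\inp{Lu}{R^\beta u}\big)\ge I^2\cos\phi-CIG.$$
The same bound, with \eqref{eq:K} applied to $R^{\beta/2}u$, gives $\|R^{\beta/2}\nabla|u|\|_2\lesssim I+G$. Consequently $\|R^{1/2}\nabla\sigma\|_2\lesssim I+G$. Next,
$$|u||\nabla[u]^{p-2}|\lesssim[u]^{p-2}|\nabla|u||,\qquad[u]^{p-2}|u||Du|\le R^{1/2}\mathcal G,$$
and the same holds with $(v,q)$ in place of $(u,p)$. Using \eqref{eq:parts} again we obtain
$$|\inp{Lu}{\sigma[u]^{p-2}u}|+|\inp{Lv}{\sigma[v]^{q-2}v}|\lesssim G^2+GI.$$
The left-hand side in (1) is thus at least
$$c_0G^2+2\nu I^2\cos\phi-C\nu(G^2+GI).$$
For small $\nu$ this is at least $\frac12c_0G^2+\nu I^2\cos\phi$.

(2) Let primes denote derivatives in the direction $(\dot u,\dot v)$, and put $\mathcal H^2=[u]^{p-2}|\dot u|^2+[v]^{q-2}|\dot v|^2$. Then $R''\ge q(q-1)\mathcal H^2$ and $|R'|\lesssim R^{1/2}\mathcal H$. By \eqref{eq:elem},
\begin{align*}
(|u|^2R^\beta)''&=2R^\beta|\dot u|^2+4\beta R^{\beta-1}R'\re(u\cdot\dot u)+\beta\sigma R''-\beta(1-\beta)\sigma\frac{(R')^2}R\\
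&\ge2R^\beta|\dot u|^2-CR^{\beta/2}|\dot u|\mathcal H-C\mathcal H^2\ge-C'\mathcal H^2.
\end{align*}
Hence $B''\gtrsim\mathcal H^2$ for small $\nu$.
\end{proof}

\begin{theorem}[Bilinear estimates]\label{thm:bil}
Let $0<\phi<\frac12\pi-2\theta_p$. For all $\omega,\eta\in\Cc(\Lambda TM)$,
\begin{align}
\int_0^\infty|\inp{Le^{-te^{\pm i\phi}L}\omega}\eta|\ud t&\lesssim\|\omega\|_p\|\eta\|_q,\label{eq:heat}\\
\int_0^\infty|\inp{De^{-t\sqrt L}\omega}{\sqrt Le^{-t\sqrt L}\eta}|\,t\ud t&\lesssim\|\omega\|_p\|\eta\|_q.\label{eq:Poisson}
\end{align}
\end{theorem}

\begin{proof}
We may assume that $\|\omega\|_p=\|\eta\|_q=1$ and that $\Omega$ contains both supports. Let $L_\Omega$ be the self-adjoint operator associated with the form $\|Du\|_2^2$ on $H_0^1(\Omega)$, which is closed by \eqref{eq:BLW}. The forms $\omega$ and $\eta$ lie in the domain of every power of $L_\Omega$. By elliptic regularity, the flows used below are therefore smooth and bounded on $[0,\infty)\times\overline\Omega$, with values in $\mathscr F$. For either pair of flows put $\mathcal E(t)=\int_\Omega B(u_t,v_t)\ud m$. Then $\mathcal E\ge0$, and $\limsup_{\varepsilon\downarrow0}\mathcal E(0)\le4$ by \eqref{eq:elem}.

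\emph{Step 1} -- Let $\varphi=\pm\phi$, $u_t=e^{-te^{i\varphi}L_\Omega}\omega$ and $v_t=e^{-te^{-i\varphi}L_\Omega}\eta$. Proposition \ref{prop:Bell}(1) and the last inequality in \eqref{eq:elem} give
$$-\mathcal E'(t)\gtrsim\int_\Omega|Du_t||Dv_t|\ud m\ge|\inp{L_\Omega e^{-2te^{i\varphi}L_\Omega}\omega}\eta|.$$
Integrating and letting $\varepsilon\downarrow0$ proves \eqref{eq:heat} for $L_\Omega$.

\emph{Step 2} -- Let $u_t=e^{-t\sqrt{L_\Omega}}\omega$ and $v_t=e^{-t\sqrt{L_\Omega}}\eta$, so that $\ddot u=Lu$ and $\ddot v=Lv$. Both parts of Proposition \ref{prop:Bell}, with $\varphi=0$, give
$$\mathcal E''(t)\gtrsim\int_\Omega\big(R^\beta|Du_t|^2+[v_t]^{q-2}|\dot v_t|^2\big)\ud m\ge|\inp{Du_t}{\dot v_t}|.$$
Being bounded and convex, $\mathcal E$ is non-increasing. Hence
$$\int_0^Tt\,\mathcal E''(t)\ud t=T\mathcal E'(T)-\mathcal E(T)+\mathcal E(0)\le\mathcal E(0).$$
This proves \eqref{eq:Poisson} for $L_\Omega$.

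\emph{Step 3} -- Let $\Omega_j$ increase to $M$, and extend all operators by zero outside $\Omega_j$. For $g\in L^2$, the form $(I+L_{\Omega_j})^{-1}g$ is the orthogonal projection, in $\D(D)$, of $(I+L)^{-1}g$ onto $H_0^1(\Omega_j)$. These subspaces increase and have dense union, so the resolvents converge strongly. By the Weierstrass theorem, $F(L_{\Omega_j})\to F(L)$ strongly for all $F\in C_0[0,\infty)$.

Furthermore $\|De^{-t\sqrt{L_{\Omega_j}}}\omega\|_2\le\|\omega\|_2/t$, so these forms converge weakly to $De^{-t\sqrt L}\omega$. Both integrands thus converge for each $t>0$, and Fatou's lemma completes the proof.
\end{proof}

\section{The Hodge--Dirac operator}\label{sec:Dirac}

As in \cite{NV}, the operator $D$ in $L^p$ is the closure of its restriction to $\Cc(\Lambda TM)$. The next lemma connects it with the spectral calculus in $L^2$.

\begin{lemma}\label{lem:real}
Let $1<p<\infty$. Suppose that the spectral multipliers of $D$ satisfy $\|f(D)\omega\|_p\le C\|f\|_\infty\|\omega\|_p$ for all $f\in H^\infty(\Sigma_\theta^\pm)$ and $\omega\in L^2\cap L^p$. Then $D$ is bisectorial of angle $\theta$ in $L^p$, and on larger bisectors its calculus agrees with the spectral calculus on $L^2\cap L^p$.
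\end{lemma}

\begin{proof}
By duality the hypothesis also holds in $L^q$. For $\lambda\notin\overline{\Sigma_\theta^\pm}$ we have $\lambda(\lambda-D)^{-1}=I+f_\lambda(D)$ with $f_\lambda(z)=z/(\lambda-z)$. So the $L^2$-resolvent extends to $L^p$ and $L^q$ with the required bounds. In particular $\|\omega\|_r\le C_\lambda\|(\lambda-D)\omega\|_r$ for test forms $\omega$ and $r=p,q$.

Suppose that $g\in L^q$ annihilates $(\lambda-D)\Cc$. Then $Dg=\bar\lambda g$, and $g$ is smooth by ellipticity. Completeness provides cut-off functions $\chi_j\to1$ with $\|\nabla\chi_j\|_\infty\to0$. By \eqref{eq:Leib},
$$\|\chi_jg\|_q\le C_{\bar\lambda}\|c(\dd\chi_j)g\|_q\to0,$$
so $g=0$. Thus $(\lambda-D)\Cc$ is dense in $L^p$. It follows that $\lambda-D$ is invertible in $L^p$, its inverse being the extended $L^2$-resolvent. The two calculi then agree, since both are obtained from Dunford integrals.
\end{proof}

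\begin{proof}[Proof of Theorem \ref{thm:1}]
We first estimate the spectral multipliers. The case $p=2$ is trivial, so by duality we may assume $p>2$. We may also assume $\theta<\frac14\pi$. Choose $\frac12\pi-2\theta<\phi<\frac12\pi-2\theta_p$.

For $F\in H^\infty(\Sigma_{2\theta}^+)$, Lemma \ref{lem:rep}(1) and the spectral theorem give
$$\inp{F(L)\omega}\eta=\frac12\sum_\pm e^{\pm i\phi}\int_0^\infty b(t)\inp{Le^{-te^{\pm i\phi}L}\omega}\eta\ud t.$$
By \eqref{eq:heat}, $\|F(L)\omega\|_p\lesssim\|F\|_\infty\|\omega\|_p$. Similarly,
$$\inp{\sgn(D)\omega}\eta=4\int_0^\infty\inp{De^{-t\sqrt L}\omega}{\sqrt Le^{-t\sqrt L}\eta}\,t\ud t,$$
so $\|\sgn(D)\omega\|_p\lesssim\|\omega\|_p$ by \eqref{eq:Poisson}. For $f\in H^\infty(\Sigma_\theta^\pm)$ we have
\begin{equation}\label{eq:evenodd}
f(D)=F_+(L)+\sgn(D)F_-(L),\qquad F_\pm(z)=\tfrac12\big(f(\sqrt z)\pm f(-\sqrt z)\big).
\end{equation}
This proves the estimate for spectral multipliers. As $\theta>\theta_p$ is arbitrary, Lemma \ref{lem:real} gives bisectoriality and the asserted calculus.

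Finally, the projections $\frac12(I\pm\sgn(D))$ split the closure of the range of $D$ into two invariant subspaces, on which $\pm D$ is sectorial with a bounded $H^\infty(\Sigma_\theta^+)$-calculus. A measurable orthonormal frame identifies them with closed subspaces of $L^p(M,m;\CC^{2^n})$, so they are UMD spaces. The Kalton--Weis theorem now yields $R$-bisectoriality of angle at most $\theta_p$.
\end{proof}

\begin{remark}\label{rem:Riesz}
Let $U$ act as $i^k$ on $k$-forms. It is a pointwise isometry commuting with $L$, and $UDU^{-1}=i(\dd-\delta)$. Hence $\dd L^{-1/2}$ and $\delta L^{-1/2}$ satisfy the same $L^p$-bound as $\sgn(D)$.

In the proof, \eqref{eq:K} was applied only to scalar multiples of $u_t$ and $v_t$. So if \eqref{eq:K} holds on $1$-forms with a constant $\kappa_1\in(0,1]$, then the Riesz transform $\nabla L^{-1/2}$ on functions is bounded on $L^p$ for $|1-\frac2p|<\kappa_1$. This applies with $\kappa_1=\sqrt{1-\alpha}$ when only $Q_1$ satisfies the condition of Example \ref{ex:sub}.
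\end{remark}

\section{Sharpness}\label{sec:sharp}

Throughout this section $p\ne2$, so $\beta>0$. Sufficiency in Theorem \ref{thm:2} follows from Theorem \ref{thm:1} and Lemma \ref{lem:kappa}(2). For necessity we record two consequences of the properties in question.

Suppose first that $\|t(it-D)^{-1}\|\le C$ in $L^p$ for all real $t\neq0$. Then $|t|\|\omega\|_r\le C\|(it-D)\omega\|_r$ for test forms and $r=p$, and by duality also for $r=q$. Since $t^2+L=(-it-D)(it-D)$, it follows that
\begin{equation}\label{eq:nec1}
t\|D\omega\|_r\le C(1+C)\|(t^2+L)\omega\|_r,\qquad t>0,\ r=p,q.
\end{equation}

Suppose next that $D$ has a bounded $H^\infty(\Sigma_\theta^\pm)$-calculus with constant $C$. Then it satisfies the preceding resolvent bound with a constant depending only on $C$ and $\theta$. Let $F$ be a rational function that is bounded on $\Sigma_{2\theta}^+$. In this section we form $F(tL)$ algebraically from resolvents, so that it acts as $F(0)$ on the kernel. Applying the calculus to $F(tz^2)-F(0)$ gives
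\begin{equation}\label{eq:nec2}
\|F(tL)\|\le(2C+1)\|F\|_\infty,\qquad t>0.
\end{equation}
Applied to $(F(z)-F(\lambda))/(z-\lambda)$, with $\lambda\in\overline{\Sigma_{2\theta}^+}$, this yields
\begin{equation}\label{eq:approx}
\|F(tL)\omega-F(\lambda)\omega\|_p\le C'\|(tL-\lambda)\omega\|_p,
\end{equation}
where $C'$ depends only on $C$, $\theta$, $F$ and $\lambda$.

We shall combine these inequalities with the following two obstructions.

\begin{lemma}\label{lem:obstr}
\begin{enumerate}
\item[\rm(1)] If $\beta\sqrt s\le C|s+\kappa^2-\beta^2|$ for all $s>0$, then $\beta<\kappa$.
\item[\rm(2)] Let $\beta<\kappa$. For $\epsilon>0$ and $j\ge1$ put
$$\gamma_0=(\kappa^2-\beta^2)^{1/2},\qquad\gamma_j=\gamma_0+j\epsilon,\qquad\lambda_j=\kappa^2-(\beta-i\gamma_j)^2.$$
Then $\lambda_j\in\overline{\Sigma_{2\theta_p}^+}$, and there is no constant $C$ such that
\begin{equation}\label{eq:mult}
\Big\|\sum_{j=1}^JF(\lambda_j)c_je^{ijx}\Big\|_{L^p(\TT)}\le C\|F\|_{H^\infty(\Sigma_{2\theta_p}^+)}\Big\|\sum_{j=1}^Jc_je^{ijx}\Big\|_{L^p(\TT)}
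\end{equation}
for all $\epsilon$, $J$, $c_1,\dots,c_J$ and all rational $F$ bounded on $\Sigma_{2\theta_p}^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\beta>\kappa$, take $s=\beta^2-\kappa^2$. If $\beta=\kappa$, let $s\downarrow0$.

(2) Multiplication by $\zeta=(\beta+i\gamma_0)/\kappa=e^{i(\pi/2-2\theta_p)}$ maps $\Sigma_{2\theta_p}^+$ into the right half-plane. The point $\lambda_j=\gamma_0^2+\gamma_j^2+2i\beta\gamma_j$ lies in the first quadrant, and
$$\zeta\lambda_j=\frac\beta\kappa j^2\epsilon^2+iy_j,\qquad y_j=\frac{\gamma_0^3+\gamma_0\gamma_j^2+2\beta^2\gamma_j}\kappa.$$
This proves the first claim. Also $|y_j-y_l|\ge2\kappa\epsilon$ for $j\ne l$. Given signs $s_1,\dots,s_J$, put
$$F_\epsilon(z)=\sum_{j=1}^Js_j\,\frac{\epsilon^{3/2}}{\epsilon^{3/2}+\zeta z-iy_j}.$$
At each point of the closed sector every term has modulus at most $1$, and all terms but at most one have modulus at most $\epsilon^{1/2}/\kappa$. As $\epsilon\downarrow0$, therefore, $\limsup\|F_\epsilon\|_\infty\le1$ and $F_\epsilon(\lambda_j)\to s_j$. So \eqref{eq:mult} would make $(e^{ijx})_{j\ge1}$ an unconditional sequence in $L^p(\TT)$, which is false for $p\ne2$.
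\end{proof}

\subsection{Cartesian powers}

\begin{lemma}[Law of large numbers]\label{lem:LLN}
Let $1<r<\infty$, let $\omega\in\Cc(\Lambda TM)$ have pure degree and $\|\omega\|_r=1$, and put $\lambda=\inp{L\omega}{|\omega|^{r-2}\omega}$. Then
\begin{gather*}
\lim_{N\to\infty}\|(N^{-1}L_N-\lambda)\omega^{\otimes N}\|_r=0,\\
\liminf_{N\to\infty}N^{-1/2}\|D_N\omega^{\otimes N}\|_r\ge\Big(\int_{\{\omega\ne0\}}|D\omega|^2|\omega|^{r-2}\ud m\Big)^{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\mu$ be the probability measure $|\omega|^rm$. Both $D\omega$ and $L\omega$ vanish almost everywhere on $\{\omega=0\}$. Elsewhere write $L\omega=a\omega+\omega^\perp$, with $a$ scalar and $\omega^\perp$ pointwise orthogonal to $\omega$, and put $b=|\omega^\perp|/|\omega|$. Then $a,b\in L^r(\mu)$ and $\int a\ud\mu=\lambda$.

The $N$ tensors obtained from $\omega^{\otimes N}$ by replacing one factor with $\omega^\perp$ are pointwise orthogonal. Hence
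$$|(N^{-1}L_N-\lambda)\omega^{\otimes N}|\le|\omega^{\otimes N}|\Big(\Big|\frac1N\sum_ja(x_j)-\lambda\Big|+\frac1N\Big(\sum_jb(x_j)^2\Big)^{1/2}\Big).$$
In $L^r(\mu^{\otimes N})$, the first term in brackets tends to zero by the law of large numbers. The second has norm at most $N^{\max\{1/2,1/r\}-1}\|b\|_{L^r(\mu)}$.

The $N$ summands of $D_N\omega^{\otimes N}$ have different multi-degrees, so
$$|D_N\omega^{\otimes N}|^2=|\omega^{\otimes N}|^2\sum_j\frac{|D\omega(x_j)|^2}{|\omega(x_j)|^2}$$
wherever $\omega^{\otimes N}\ne0$. The second assertion follows from the strong law of large numbers and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:2}{\rm(1)}]
\emph{Step 1} -- We construct test forms. By Lemma \ref{lem:kappa}(1) there is a real test form $\eta_0$ of pure degree and non-constant length for which $\|D\eta_0\|_2/\|\nabla|\eta_0|\|_2$ is as close to $\kappa$ as we wish. Put $\eta=e^{-\varepsilon/|\eta_0|^2}\eta_0$. As $\varepsilon\downarrow0$, dominated convergence gives $D\eta\to D\eta_0$ and $\nabla|\eta|\to\nabla|\eta_0|$ in $L^2$. Fix a small $\varepsilon$, rescale so that $\|\eta\|_2=1$, and write
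$$h=|\eta|,\qquad X=D\eta,\qquad Y=h^{-1}c(\dd h)\eta,\qquad H=\|\nabla h\|_2^2=\|Y\|_2^2,$$
with $Y=0$ on $\{h=0\}$. Then $H>0$, and $\tilde\kappa^2:=\|X\|_2^2/H\ge\kappa^2$ can be made arbitrarily close to $\kappa^2$.

Thanks to the exponential factor, $\omega_z:=h^z\eta$ is a smooth test form whenever $\re z>-1$, and $D\omega_z=h^z(X+zY)$. If $\re z=\frac2r-1$, then $|\omega_z|^r=h^2$ and $|\omega_z|^{r-2}\omega_z=\omega_{-\bar z}$. Since $X$ and $Y$ are real,
\begin{equation}\label{eq:eig}
\inp{L\omega_z}{|\omega_z|^{r-2}\omega_z}=\inp{D\omega_z}{D\omega_{-\bar z}}=H(\tilde\kappa^2-z^2),
\end{equation}
and $\int_{\{h>0\}}|D\omega_z|^2|\omega_z|^{r-2}\ud m=\|X+zY\|_2^2$.

\emph{Step 2} -- Suppose that the $D_N$ are uniformly bisectorial. For $r=p,q$ take $z=\frac2r-1$; these two values are $\pm\beta$. Apply \eqref{eq:nec1} on $M^N$ to $\omega_z^{\otimes N}$ with $t^2=NHs$, divide by $N$, and let $N\to\infty$. Lemma \ref{lem:LLN} and \eqref{eq:eig} give
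$$\sqrt{Hs}\,\|X\pm\beta Y\|_2\le CH|s+\tilde\kappa^2-\beta^2|,$$
with $C$ independent of $\eta$ and $s$. For at least one sign, $\|X\pm\beta Y\|_2\ge\beta\sqrt H$. Letting $\tilde\kappa\to\kappa$ and using Lemma \ref{lem:obstr}(1), we obtain $\beta<\kappa$.

\emph{Step 3} -- Suppose that the $D_N$ have a uniformly bounded $H^\infty(\Sigma_\theta^\pm)$-calculus. By Step 2, $\beta<\kappa$. If $\theta\le\theta_p$, then \eqref{eq:nec2} and \eqref{eq:approx} hold with $\theta_p$ in place of $\theta$, uniformly in $N$. Put $z_j=\pm(\beta-i\gamma_j)$, the sign being that of $\frac2p-1$. By Lemma \ref{lem:LLN}, \eqref{eq:eig} and \eqref{eq:approx},
$$\big\|F\big((NH)^{-1}L_N\big)\omega_{z_j}^{\otimes N}-F(\lambda_j+\tilde\kappa^2-\kappa^2)\,\omega_{z_j}^{\otimes N}\big\|_p\to0.$$

Let $S_N=\sum_{l=1}^N\log h(x_l)$, regarded as a random variable under $(h^2m)^{\otimes N}$. For any coefficients $c_j$,
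$$\Big\|\sum_jc_j\omega_{z_j}^{\otimes N}\Big\|_p^p=\mathbb E\Big|\sum_jc_je^{\mp ij\epsilon S_N}\Big|^p.$$
The function $h$ is continuous and non-constant on the connected manifold $M$, so $|\int h^{i\xi}h^2\ud m|<1$ for all real $\xi\ne0$. By Weyl's criterion, $\epsilon S_N$ modulo $2\pi$ converges in law to the uniform distribution. Hence
\begin{equation}\label{eq:equi}
\Big\|\sum_jc_j\omega_{z_j}^{\otimes N}\Big\|_p\to\Big\|\sum_jc_je^{ijx}\Big\|_{L^p(\TT)},
\end{equation}
where $\TT$ carries normalised measure. Now apply \eqref{eq:nec2} to $\sum_jc_j\omega_{z_j}^{\otimes N}$, let $N\to\infty$, and then let $\tilde\kappa\to\kappa$. The result is \eqref{eq:mult}, contradicting Lemma \ref{lem:obstr}(2). Thus $\theta>\theta_p$.
\end{proof}

\subsection{A model manifold}

\begin{proof}[Proof of Theorem \ref{thm:2}{\rm(2)}]
Fix $\kappa\in(0,1]$ and an integer $\ell\ge2/\kappa$, and put $a=(1-\kappa)/\ell$. On $M=\RR\times(\RR/\mathbb Z)^\ell$ consider the complete metric $\dd x^2+e^{2ax}\dd y^2$ and the measure $m=e^{2x}\ud x\ud y$.

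\emph{Step 1} -- We show that \eqref{eq:K} holds with this $\kappa$. Using the orthonormal coframe $\dd x$, $e^{ax}\dd y_j$, write a form as $\eta=\eta_0+\dd x\wedge\eta_1$, where $\eta_0$ and $\eta_1$ are functions with values in $\Lambda\CC^\ell$. Let $\mathcal N$ multiply $\Lambda^k\CC^\ell$ by $k$, let $\dd_y$ and $\delta_y$ be the operators of the flat torus, and put
$$T=\partial_x+a\mathcal N,\qquad T^*=-\partial_x-2+a\mathcal N,\qquad E=e^{-ax}(\dd_y+\delta_y).$$
Then $D(\eta_0,\eta_1)=(E\eta_0+T^*\eta_1,\,T\eta_0-E\eta_1)$ and $TE-ET=-2ae^{-ax}\delta_y$. Integration by parts gives $\re\inp{\partial_x\eta}\eta=-\|\eta\|_2^2$, and in particular $\|\eta\|_2\le\|\partial_x\eta\|_2$. Expanding the square, we find
\begin{align*}
\|D\eta\|_2^2={}&\|\partial_x\eta\|_2^2+\|e^{-ax}\nabla_y\eta\|_2^2-4a\re\inp{e^{-ax}\delta_y\eta_0}{\eta_1}\\
&+\sum_{k=0}^\ell\big((1-ak)^2-1\big)\big(\|\eta_0^k\|_2^2+\|\eta_1^k\|_2^2\big).
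\end{align*}
We have $(1-a\ell)^2=\kappa^2$, and $(1-ak)^2\ge\kappa^2+2a\kappa$ for $k<\ell$. Since $\delta_y\eta_0$ has no component of degree $\ell$, the cross term is bounded in modulus by
$$2a\kappa\sum_{k<\ell}\|\eta_1^k\|_2^2+\frac{2a}\kappa\|e^{-ax}\nabla_y\eta\|_2^2.$$
As $2a/\kappa\le1-\kappa\le1-\kappa^2$, it follows that
$$\|D\eta\|_2^2\ge\|\partial_x\eta\|_2^2-(1-\kappa^2)\|\eta\|_2^2+\kappa^2\|e^{-ax}\nabla_y\eta\|_2^2\ge\kappa^2\|\nabla|\eta|\|_2^2.$$

\emph{Step 2} -- Let $\mathbf e=e^{a\ell x}\dd y_1\wedge\dots\wedge\dd y_\ell$. For functions $u=u(x)$,
$$D(u\mathbf e)=(u'+(1-\kappa)u)\ud x\wedge\mathbf e,\qquad L(u\mathbf e)=\big(\kappa^2u-(\partial_x+1)^2u\big)\mathbf e.$$
Take $0\le\chi\in\Cc(\RR)$ with $\|\chi\|_{L^r(\RR)}=1$, and for $\re z=\frac2r-1$ put
$$\omega_{z,N}=N^{-1/r}\chi(x/N)e^{-(1+z)x}\mathbf e.$$
Then $\|\omega_{z,N}\|_r=1$ and, as $N\to\infty$,
$$\|D\omega_{z,N}\|_r\to|z+\kappa|,\qquad\|(L-\kappa^2+z^2)\omega_{z,N}\|_r\to0.$$
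For $r=2$ and $z=0$ we also have $\|\nabla|\omega_{0,N}|\|_2\to1$. So the Kato constant is exactly $\kappa$, and sufficiency follows from Theorem \ref{thm:1}.

If $D$ is bisectorial in $L^p$, apply \eqref{eq:nec1} to $\omega_{\beta,N}$ with $r=\min\{p,q\}$ and $t^2=s$. This gives $\beta\sqrt s\le C|s+\kappa^2-\beta^2|$, so $\beta<\kappa$. Finally, with $z_j$ as in the preceding proof, \eqref{eq:equi} holds for the forms $\omega_{z_j,N}$, by averaging of periodic functions. A bounded calculus of angle $\theta\le\theta_p$ would therefore again imply \eqref{eq:mult}, which is impossible.
\end{proof}

\section{The endpoint $p=1$}\label{sec:weak}

The equivalences in Theorem \ref{thm:3} follow from Lemma \ref{lem:kappa}(3) and Theorem \ref{thm:2}(1). From now on we assume that $Q\ge0$.

The semigroup $P_t=e^{-tL}$ then satisfies $|P_t\omega|\le P_t^0|\omega|$, where $P_t^0$ is the symmetric sub-Markovian heat semigroup on functions. For forms of pure degree see \cite{Bakry} and \cite[Section 3]{NV}; the general case follows by Minkowski's inequality. Jensen's inequality gives
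\begin{equation}\label{eq:Jensen}
\int_M\Phi(|P_t\omega|)\ud m\le\int_M\Phi(|\omega|)\ud m
\end{equation}
for all convex increasing $\Phi$ with $\Phi(0)=0$.

For a measurable function $b$ with $\frac14\le b\le\frac13$ we define
\begin{equation}\label{eq:A}
A=\int_0^\infty(I-P_t)\,b(t)\,t^{-3/2}\ud t
\end{equation}
by the spectral theorem. The choice $b\equiv1/(2\sqrt\pi)$ gives $A=\sqrt L$. In general $\D(A)=\D(D)$ and $\|Au\|_2\eqsim\|Du\|_2$, and for $u\in\D(D)$ the integral defining $Au$ converges in $L^2$ as an improper integral. The next lemma is a version, for forms, of the decompositions in \cite{OSS,CJLL,Ouh,He,BHV}.

\begin{lemma}[Obstacle decomposition]\label{lem:obstacle}
Let $\omega\in L^1\cap L^2$ and $\lambda,\varepsilon>0$. There exist $u\in\D(D)$ and $g\in L^2$ such that $\omega=(A+\varepsilon)u+g$ and, with $E=\{u\ne0\}$,
$$\lambda\,m(E)\le\|\omega\|_1,\qquad\|g\|_2^2\le\lambda\|\omega\|_1,\qquad\int_0^\infty\!\!\int_{M\setminus E}|P_tu|\ud m\,\frac{\dd t}{t^{3/2}}\le4\|\omega\|_1.$$
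\end{lemma}

\begin{proof}
For $r>0$ let $\Phi_r(x)=\int_0^x\min\{1,y/r\}\ud y$. The convex function $u\mapsto\Phi_r(|u|)$ has gradient $\xi_r(u)=u/\max\{|u|,r\}$. Convexity and \eqref{eq:Jensen} give $\re\inp{u-P_tu}{\xi_r(u)}\ge0$. Hence $\re\inp{Au}{\xi_r(u)}\ge0$ for all $u\in\D(A)$.

For $s>0$ let $u_s$ minimise the continuous, coercive, convex functional
$$\tfrac12\|(A+\varepsilon)^{1/2}u\|_2^2+\lambda\int_M\Phi_s(|u|)\ud m-\re\inp\omega u$$
on $\D(A^{1/2})$. Then $u_s\in\D(A)$ and $(A+\varepsilon)u_s+g_s=\omega$, where $g_s=\lambda\xi_s(u_s)\in L^2$. Pairing this equation with $\xi_r(u_s)$ and letting $r\downarrow0$, we obtain
$$\varepsilon\|u_s\|_1+\|g_s\|_1\le\|\omega\|_1.$$
As $|g_s|\le\lambda$, we also have $\|g_s\|_2^2\le\lambda\|\omega\|_1$. So the forms $u_s$ are bounded in $\D(D)$, and hence in $H^1_{\rm loc}$.

By Rellich's theorem, along some sequence $s\downarrow0$ we have $u_s\to u$ weakly in $\D(D)$ and almost everywhere, and $g_s\to g$ weakly in $L^2$. The equation and the bounds pass to the limit, and $g=\lambda u/|u|$ on $E$. This gives the first two estimates.

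For the third, note that $u\in L^1$ and $e:=\mathbf 1_Eu/|u|\in L^2$. Since $P_t$ is contractive on $L^1$,
$$\re\inp{u-P_tu}e\ge\|u\|_1-\int_E|P_tu|\ud m\ge\int_{M\setminus E}|P_tu|\ud m.$$
Integrate against $b(t)t^{-3/2}\ud t$ and use $\re\inp{Au}e=\re\inp{\omega-g-\varepsilon u}e\le\|\omega\|_1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:weak} and of its sharpness]
Let $F\in H^\infty(\Sigma_{2\theta}^+)$ with $\|F\|_\infty\le1$. As $2\theta>\frac12\pi$, Lemma \ref{lem:rep}(2) provides $b_F$ with $\|b_F\|_\infty\lesssim1$ such that
\begin{equation}\label{eq:Levy}
F(L)\sqrt L\,u=\int_0^\infty(u-P_tu)\,b_F(t)\,t^{-3/2}\ud t,\qquad u\in\D(D).
\end{equation}

\emph{Step 1} -- Let $A$ be as in \eqref{eq:A}, and let $S$ be either $D$ or $F(L)\sqrt L$. With $u$, $g$ and $E$ as in Lemma \ref{lem:obstacle}, we claim that
$$\int_{M\setminus E}|Su|\ud m\lesssim\|\omega\|_1.$$
For $S=D$ the integrand vanishes almost everywhere, because $u\in H^1_{\rm loc}$. In the other case the claim follows from \eqref{eq:Levy} and the third estimate of the lemma.

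The operators $S(A+\varepsilon)^{-1}$ are uniformly bounded on $L^2$, and $S(A+\varepsilon)^{-1}\omega=Su+S(A+\varepsilon)^{-1}g$. By Chebyshev's inequality,
$$m\{|S(A+\varepsilon)^{-1}\omega|>\lambda\}\lesssim m(E)+\frac1\lambda\int_{M\setminus E}|Su|\ud m+\frac{\|g\|_2^2}{\lambda^2}\lesssim\frac{\|\omega\|_1}\lambda.$$
As $\varepsilon\downarrow0$, the forms $S(A+\varepsilon)^{-1}\omega$ converge in $L^2$ to $SA^{-1}\omega$, where $SA^{-1}$ is taken to be zero on the kernel of $L$. So $SA^{-1}$ is of weak type $(1,1)$, with a constant depending only on $\theta$. Choosing $A=\sqrt L$, we obtain this conclusion for $\sgn(D)$ and for $F(L)$.

\emph{Step 2} -- It remains, by \eqref{eq:evenodd}, to treat $\sgn(D)F(L)$. By considering $F(z)\pm\overline{F(\bar z)}$ we may assume that $F$ is real on $(0,\infty)$. For $0<\tau\le\frac12$ write
$$\frac1{1+\tau F}=1+\tau\widetilde F,\qquad\widetilde F=-\frac F{1+\tau F},\qquad\|\widetilde F\|_\infty\le2.$$
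By \eqref{eq:Levy}, the operator $A=\sqrt L+\tau\widetilde F(L)\sqrt L$ has the form \eqref{eq:A} with the real function $b=1/(2\sqrt\pi)+\tau b_{\widetilde F}$. For a small $\tau$, depending only on $\theta$, we have $\frac14\le b\le\frac13$. Step 1 therefore applies to
$$DA^{-1}=\sgn(D)+\tau\sgn(D)F(L).$$
Subtracting $\sgn(D)$ and dividing by $\tau$ completes the proof of \eqref{eq:weak}.

\emph{Step 3} -- Suppose that \eqref{eq:weak} held for some $\theta<\frac14\pi$ on the manifold of Theorem \ref{thm:2}(2) with $\kappa=1$. By Marcinkiewicz interpolation and Lemma \ref{lem:real}, the operator $D$ would have a bounded calculus of every angle greater than $\theta$ in $L^p$, for all $1<p<2$. This contradicts Theorem \ref{thm:2}(2), since $\theta_p\to\frac14\pi$ as $p\downarrow1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arh} C. Arhancet, \emph{The $L^p$-index of the Hodge--Dirac operator on compact Riemannian manifolds}, arXiv:2512.22517.

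\bibitem{Bakry} D. Bakry, \emph{\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math. 1247, Springer, 1987, 137--172.

\bibitem{BHV} R. Ba\~nuelos, M. Hormozi and A. Volberg, \emph{The Br\'ezis--Strauss decomposition and its applications}, arXiv:2612.06870.

\bibitem{Beck} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. 102 (1975), 159--182.

\bibitem{BS} H. Br\'ezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{CD13} A. Carbonaro and O. Dragi\v cevi\'c, \emph{Bellman function and linear dimension-free estimates in a theorem of Bakry}, J. Funct. Anal. 265 (2013), 1085--1104.

\bibitem{CD17} A. Carbonaro and O. Dragi\v cevi\'c, \emph{Functional calculus for generators of symmetric contraction semigroups}, Duke Math. J. 166 (2017), 937--974.

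\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem{Cher} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973), 401--414.

\bibitem{Com} T. Cometx, \emph{Littlewood--Paley--Stein functions for Hodge--de Rham and Schr\"odinger operators}, arXiv:1912.08471.

\bibitem{CDMY} M. Cowling, I. Doust, A. McIntosh and A. Yagi, \emph{Banach space operators with a bounded $H^\infty$ functional calculus}, J. Austral. Math. Soc. Ser. A 60 (1996), 51--89.

\bibitem{He} D. He, \emph{Holomorphic calculus on $L^p(\ell^q)$ with optimal angle}, arXiv:2611.07430.

\bibitem{HMM} W. Hebisch, G. Mauceri and S. Meda, \emph{Spectral multipliers for sub-Laplacians with drift on Lie groups}, Math. Z. 251 (2005), 899--927.

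\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces, Volume II}, Springer, 2017.

\bibitem{KW} N. J. Kalton and L. Weis, \emph{The $H^\infty$-calculus and sums of closed operators}, Math. Ann. 321 (2001), 319--345.

\bibitem{Mag} J. Magniez, \emph{Riesz transforms of the Hodge--de Rham Laplacian on Riemannian manifolds}, arXiv:1410.0034.

\bibitem{NT} F. Nazarov and S. Treil, \emph{The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis}, St. Petersburg Math. J. 8 (1997), 721--824.

\bibitem{NV} J. van Neerven and R. Versendaal, \emph{$L^p$-Analysis of the Hodge--Dirac operator associated with Witten Laplacians on complete Riemannian manifolds}, J. Geom. Anal. 28 (2018), 3109--3138.

\bibitem{Ouh} E. M. Ouhabaz, \emph{Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schr\"odinger operators}, arXiv:2610.19469.

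\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\RR^n$}, arXiv:2608.18068.

\bibitem{Pog} A. Poggio, \emph{Bilinear embedding for divergence-form operators with negative potentials}, arXiv:2510.05714.

\bibitem{Witten} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982), 661--692.

\end{thebibliography}

\end{document}
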